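\documentclass{llncs}

\usepackage{amsmath, amssymb}
\usepackage{times}

\newcommand{\sm}{\setminus}
\newcommand{\cM}{{\cal M}}

\title{A short proof for \textsc{Treewidth} and \textsc{Pathwidth}
parameterized by vertex cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Many hard graph problems become tractable when the input has a small vertex
cover. Chapelle, Liedloff, Todinca and Villanger proved that {\sc treewidth}
and {\sc pathwidth} can be solved in $O^*(3^k)$ time on graphs with a vertex
cover of size $k$. We give a short proof that handles both problems at once.
It rests on a recurrence with two rules, each of which only checks the size of
a union of explicit vertex sets. For {\sc pathwidth} the first rule suffices.
\end{abstract}

\section{Introduction}

The cost of solving an {\sc NP}-hard problem depends on the parameter by which
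we measure the input, and a larger parameter often allows a milder exponential
dependence. We write $O^*(\cdot)$ for bounds that hold up to a factor
polynomial in the number $n$ of vertices. A graph of treewidth $t$ can be
decomposed optimally in $O^*(2^{O(t^2)})$ time~\cite{KL23}. For the larger
parameter $k$, the minimum size of a {\it vertex cover}, Chapelle, Liedloff,
Todinca and Villanger~\cite{CLTV17} solved both {\sc treewidth} and
{\sc pathwidth} in $O^*(3^k)$ time.

Their algorithm works with the \emph{trace} that a node of a decomposition
leaves on the cover. Each trace is extended to a quintuple recording the
operations just below and just above it. For each quintuple, four classes of
vertices outside the cover are defined, and a decomposition is assembled from
these classes and verified vertex by vertex. This is done once for
{\sc pathwidth} and once for {\sc treewidth}, where it gives $O^*(4^k)$. A
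second dynamic program, also indexed by the nesting depth of the joins, then
reaches $O^*(3^k)$ by fast subset convolution~\cite{BHKK07}.

For {\sc pathwidth} alone, Kobayashi~\cite{Kob15} later gave a simple
$O^*(3^k)$ algorithm, which also applies to directed graphs. For
{\sc treewidth} we know of no proof of this bound other than the original one.
Fomin et al.~\cite{FLMT18} obtained $O^*(4^k)$ by listing potential maximal
cliques, and that route cannot do better, since there may be $\Omega(4^k)$ of
them~\cite{Kor20b}. Molter, Zehavi and Zivan~\cite{MZZ25} extended the
machinery of~\cite{CLTV17} to the parameter {\it feedback vertex set}.

\paragraph{Our results.}
We give one short proof of the $O^*(3^k)$ bound for both problems
(Theorem~\ref{th:main}). To each trace we attach two vertex sets, its
\emph{sides}, which are made as large as possible and are allowed to overlap. A
transition between traces is accepted when the sides involved leave at most
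$t+1$ vertices uncovered. The traces of a decomposition of width $t$ pass this
test because the uncovered vertices lie in one bag. Conversely, an accepted
transition lets us append vertices to an elimination ordering. So we need no
quintuples, no classification of the vertices outside the cover, and no global
verification of a decomposition. The test is also additive at joins, so subset
convolution applies to it directly.

Several ingredients come from earlier work. The traces, and the idea of running
a subset convolution for each fixed part of the cover inside the bag, are
from~\cite{CLTV17}. Separators are recovered from three-partitions of the cover
in~\cite{FLMT18} as well. Absorbing the vertices that cost nothing is a familiar
device for pathwidth~\cite{SV09,KKKTT16,Kob15}. Korhonen~\cite{Kor20a} uses
convolution to select bags in a similar way for the parameter {\it edge clique
cover}. The proof itself relies only on the three general facts recalled in
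the next section.

\section{Preliminaries}

Let $G=(V,E)$ be a simple undirected graph with $n\ge 1$ vertices. For
$W\subseteq V$, let $N(W)$ be the set of vertices outside $W$ having a neighbor
in $W$. Two vertex sets are \emph{nonadjacent} if no edge has one end in the
first and the other end in the second. Nonadjacent sets may overlap, and a
common vertex then has no neighbor in either set.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $X_i\subseteq V$ to each
node $i$ of a tree, so that every edge lies in a bag and the nodes whose bags
contain any given vertex form a nonempty subtree. Its \emph{width} is
$\max_i|X_i|-1$. It is a \emph{path decomposition} if the tree is a path. The
\emph{treewidth} and the \emph{pathwidth} of $G$ are the corresponding minimum
widths. We treat the \emph{tree case} and the \emph{path case} together, and the
words ``decomposition'' and ``width'' refer to the case at hand. Throughout,
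$t\ge0$ is an integer.

A rooted decomposition is \emph{nice} if the root and the leaves have empty bags
and each non-leaf node is of one of three types. An \emph{introduce} node has
one child, and its bag is the child's bag plus one vertex. A \emph{forget} node
has one child, and its bag is the child's bag minus one vertex. A \emph{join}
node, allowed only in the tree case, has two children with the same bag as
itself.

\begin{proposition}[{\cite[Chapter 7]{CFK15}}]\label{pr:nice}
If $G$ has width at most $t$, then it has a nice decomposition of width at
most $t$.
\end{proposition}

Let $v_1,\dots,v_p$ be an ordering of a subset of $V$. In the path case let
$K_q=\{v_1,\dots,v_q\}$. In the tree case let $K_q$ be the vertex set of the
component of $G[\{v_1,\dots,v_q\}]$ that contains $v_q$. The ordering is
\emph{good} if $|N(K_q)|\le t$ for all $q$, where neighborhoods are taken in
$G$. In both cases $N(K_q)\subseteq N(\{v_1,\dots,v_q\})$. The following is the
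classical description of pathwidth by vertex separation and of treewidth by
elimination orderings.

\begin{proposition}[\cite{Kin92,BFKKT12}]\label{pr:order}
The graph $G$ has width at most $t$ if and only if $V$ has a good ordering.
Such an ordering can be turned into a decomposition of width at most $t$ in
polynomial time.
\end{proposition}

\begin{proposition}[{\cite[Theorem 3]{BHKK07}}]\label{pr:conv}
Given a table of a function $f:2^U\to\{0,\dots,M\}\cup\{-\infty\}$, the values
$$(f\star f)(L)=\max_{Y\subseteq L}\bigl(f(Y)+f(L\sm Y)\bigr),
\qquad L\subseteq U,$$
can all be computed in total time $2^{|U|}(M+|U|)^{O(1)}$.
\end{proposition}
The cited theorem is stated for integer values. To apply it, replace $-\infty$
by $-M-1$ and read negative results as $-\infty$.

\subsubsection*{Cuts and their sides}
Fix a vertex cover $C$ of size $k$, so that $S=V\sm C$ is an independent set.

\begin{definition}\label{de:cut}
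A \emph{cut} is a pair $P=(L,R)$ of disjoint nonadjacent subsets of $C$. Its
\emph{sides} are
$$A(P)=L\cup(S\sm N(R)) \qquad\text{and}\qquad B(P)=R\cup(S\sm N(L)).$$
Its \emph{separator} is $Z(P)=V\sm(A(P)\cup B(P))$, and the vertices of
$A(P)\cap B(P)$ are \emph{free}.
\end{definition}

There are at most $3^k$ cuts. Since $S$ is independent, \emph{the two sides of a
cut are nonadjacent}. The free vertices are the vertices of $S$ with no neighbor
in $L\cup R$. Note also that $A(L,R)$ can only grow when $L$ grows and $R$
shrinks.

\section{\textsc{Treewidth} and \textsc{Pathwidth} parameterized by vertex
cover}\label{se:rec}

We move through the cuts from $(\emptyset,C)$ to $(C,\emptyset)$, thinking of
$A(P)$ as the part of the graph that has been eliminated. Free vertices will be
eliminated one by one, and the first condition below makes room for this.

\begin{definition}\label{de:reach}
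A cut $P$ is \emph{admissible} in the path case if $|Z(P)|\le t$, and in the
tree case if all its free vertices have degree at most $t$.

The \emph{reachable} cuts form the smallest family that contains
$(\emptyset,C)$ and contains every admissible cut $P=(L,R)$ to which one of the
following rules applies.
\begin{description}
\item[Step.] There is a reachable cut $P'=(L',R')$, where $L'$ is $L$ minus at
most one vertex and $R'$ is $R$ plus at most one vertex, such that
$$\bigl|V\sm\bigl(A(P')\cup B(P)\bigr)\bigr|\le t+1.$$
\item[Join (tree case only).] The set $L$ is a disjoint union $L_1\cup L_2$,
where $P_1=(L_1,R\cup L_2)$ and $P_2=(L_2,R\cup L_1)$ are reachable cuts, and
$$\bigl|V\sm\bigl(A(P_1)\cup A(P_2)\cup B(P)\bigr)\bigr|\le t+1.$$
\end{description}
We call $P'$, or $P_1$ and $P_2$, the \emph{premises} of the rule.
\end{definition}

\begin{lemma}\label{le:sound}
If a cut $P$ is reachable, then $A(P)$ has a good ordering.
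\end{lemma}
\begin{proof}
We use induction on the derivation of $P$. The set $A(\emptyset,C)$ consists of
isolated vertices of $G$, so any ordering of it is good.

Now let $P$ be obtained by a rule, and write $A=A(P)$ and $B=B(P)$. Let
$D=A(P')$ for a step and $D=A(P_1)\cup A(P_2)$ for a join. Then $D\subseteq A$,
and $\Omega=V\sm(D\cup B)$ has at most $t+1$ vertices.

The set $D$ has a good ordering. For a step this is the induction hypothesis.
For a join, $A(P_2)\subseteq B(P_1)$, so $A(P_1)$ and $A(P_2)$ are nonadjacent.
We concatenate their good orderings, skipping repeated vertices. Every vertex
keeps its component $K_q$, so the result is good.

Extend the ordering of $D$ to $A$ by appending first the vertices of
$A\cap\Omega$, and then the remaining vertices of $A$, which are free. Let $v$
be an appended vertex and let $W$ be the prefix ending in $v$. Since
$W\subseteq A$, the set $N(W)$ avoids $B$.
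\begin{itemize}
\item If $v\in\Omega$, then $D\cup\{v\}\subseteq W$. Hence
$N(W)\subseteq\Omega\sm\{v\}$ and $|N(W)|\le t$.
\item If $v$ is free, we use that $P$ is admissible. In the path case,
$A\sm B\subseteq W$ gives $N(W)\subseteq Z(P)$, so $|N(W)|\le t$. In the tree
case, $v$ has no neighbor in $A$, so its component is $\{v\}$, and $v$ has at
most $t$ neighbors.
\end{itemize}
Thus the ordering of $A$ is good.
\qed
\end{proof}

\begin{lemma}\label{le:complete}
If $G$ has width at most $t$, then $(C,\emptyset)$ is reachable.
\end{lemma}
\begin{proof}
Take a nice decomposition of width at most $t$ (Proposition~\ref{pr:nice}). For
a node $i$, let $R_i$ be the set of vertices that occur in no bag of the subtree
rooted at $i$, and let $L_i=V\sm(X_i\cup R_i)$. The vertices of $L_i$ occur only
in that subtree, so $L_i$ and $R_i$ are nonadjacent. Therefore
$P_i=(L_i\cap C,R_i\cap C)$ is a cut, and
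\begin{equation}\label{eq:sides}
L_i\subseteq A(P_i),\qquad R_i\subseteq B(P_i).
\end{equation}
In the tree case we call every node \emph{relevant}. In the path case we call
$i$ relevant if $|X_i|\le t$. The root is relevant and its cut is
$(C,\emptyset)$, so it suffices to prove, from the leaves upwards, that $P_i$ is
reachable for every relevant node $i$.

First, $P_i$ is admissible. In the path case, (\ref{eq:sides}) gives
$Z(P_i)\subseteq X_i$. In the tree case, let $x$ be a free vertex, so that all
its neighbors are in $X_i$. Let $h$ be the node nearest to $i$ whose bag
contains $x$. Each neighbor of $x$ shares a bag with $x$, and the path from that
bag to $i$ passes through $h$. So $X_h$ contains $x$ and all its neighbors, and
$x$ has degree at most $t$.

If $i$ is a leaf, then $P_i=(\emptyset,C)$.

If $i$ is a join node with children $j$ and $j'$, then $L_i$ is the disjoint
union of $L_j$ and $L_{j'}$, while $R_j=R_i\cup L_{j'}$ and
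$R_{j'}=R_i\cup L_j$. Moreover $V\sm(L_j\cup L_{j'}\cup R_i)=X_i$.
By~(\ref{eq:sides}), the join rule applies with premises $P_j$ and $P_{j'}$.

Otherwise $i$ has one child. If this child is relevant, call it $j$. If not, we
are in the path case and its bag has size $t+1$. Then $i$ is a forget node, the
child is an introduce node, and the grandchild is relevant; call the grandchild
$j$. Either way, at most one vertex is introduced and at most one is forgotten
between $j$ and $i$, so $P_j$ has the form required for a step. The set
$V\sm(L_j\cup R_i)$ is covered by the bags from $j$ to $i$, and the largest of
these bags contains the others. By~(\ref{eq:sides}), the step rule applies with
premise $P_j$.
\qed
\end{proof}

Since $A(C,\emptyset)=V$, the two lemmata and Proposition~\ref{pr:order} give
the recurrence behind the algorithm.

\begin{theorem}\label{th:rec}
In both the tree case and the path case, $G$ has width at most $t$ if and only
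if the cut $(C,\emptyset)$ is reachable.
\end{theorem}

\section{An $O^*(3^k)$ algorithm for both problems}

It remains to apply the rules to all cuts without trying the partitions
$L_1\cup L_2$ one at a time.

\begin{lemma}\label{le:round}
Given a family $\cM$ of cuts, we can find in $O^*(3^k)$ time all admissible cuts
to which a rule applies with premises in $\cM$.
\end{lemma}
\begin{proof}
Store $\cM$ in a table with $3^k$ entries. Admissibility is tested in polynomial
time. A cut has at most $(k+1)^2$ possible premises for a step, and we try them
all.

In a join, the three cuts $P$, $P_1$ and $P_2$ are partitions of the same set
$U=L\cup R$. Fix $U\subseteq C$, and for $Y\subseteq U$ let
$$I(Y)=Y\cup\{x\in S\mid \emptyset\ne N(x)\cap U\subseteq Y\}.$$
Then $A(P_1)$, $A(P_2)$ and $B(P)$ are obtained by adding the set $S\sm N(U)$ to
$I(L_1)$, $I(L_2)$ and $I(R)$, respectively. These four sets are pairwise
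disjoint, so
$$|A(P_1)\cup A(P_2)\cup B(P)|=|I(L_1)|+|I(L_2)|+|B(P)|.$$
Put $f(Y)=|I(Y)|$ if $(Y,U\sm Y)\in\cM$, and $f(Y)=-\infty$ otherwise. The join
rule applies to $P=(L,U\sm L)$ with premises in $\cM$ exactly when
$$(f\star f)(L)+|B(P)|\ge n-t-1.$$
By Proposition~\ref{pr:conv} with $M=n$, we can test this for all
$L\subseteq U$ in $O^*(2^{|U|})$ time. Finally,
$\sum_{U\subseteq C}2^{|U|}=3^k$.
\qed
\end{proof}

\begin{theorem}\label{th:main}
The treewidth and the pathwidth of a graph, together with optimal
decompositions, can be computed in $O^*(3^k)$ time, where $k$ is the minimum
size of a vertex cover.
\end{theorem}
\begin{proof}
Find a minimum vertex cover $C$ in $O^*(2^k)$ time by branching on the two ends
of an uncovered edge. Then do the following for $t=0,1,\dots,n-1$.
\begin{enumerate}
\item Start with $\cM=\{(\emptyset,C)\}$.
\item Perform $2k$ rounds, each of which adds to $\cM$ the cuts found by
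Lemma~\ref{le:round}.
\item If $(C,\emptyset)\in\cM$, return $t$ and stop.
\end{enumerate}
This takes $O^*(3^k)$ time, and only reachable cuts enter $\cM$. Give the cut
$(L,R)$ the \emph{rank} $|L|+|C\sm R|$, which lies between $0$ and $2k$. Only
$(\emptyset,C)$ has rank $0$. Every other reachable cut is derived from premises
different from itself, and such premises have smaller rank. By induction, $\cM$
contains all reachable cuts of rank at most $r$ after $r$ rounds.
Theorem~\ref{th:rec} now shows that the value returned is the width of $G$.

To obtain a decomposition, trace back from $(C,\emptyset)$. For each cut, find
premises that entered $\cM$ in earlier rounds, by exhaustive search in
$O^*(2^k)$ time. The resulting derivation has depth at most $2k$. It has at most
$\max(k,1)$ leaves, since each of its joins splits $L$ into two nonempty parts.
The proof of Lemma~\ref{le:sound} turns it into a good ordering of $V$, and
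Proposition~\ref{pr:order} gives the decomposition.
\qed
\end{proof}

\section{Concluding remarks}

We have derived the $O^*(3^k)$ bounds for {\sc treewidth} and {\sc pathwidth}
from one recurrence. The base $3$ is the number of choices that a cut has for
each vertex of the cover, so a faster algorithm of this kind would have to avoid
most cuts. We do not know whether $O^*(c^k)$ is possible for some $c<3$. It
would also be interesting to see whether overlapping sides can shorten the
analysis of~\cite{MZZ25} for the parameter {\it feedback vertex set}.

\end{document}
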